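\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\title{Complete asymptotic expansions and sharp mixing rates for maps with indifferent fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an operator renewal theorem to all orders, in both finite and infinite measure. It yields complete asymptotic expansions for the iterates $L^n$ of the transfer operator of smooth Markov interval maps with indifferent fixed points, and of parabolic rational maps.

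For non-Markov interval maps, the length of the expansion is governed by the polynomial growth rate $\omega$ of the derivative along the orbits of the discontinuities. For the Pomeau--Manneville maps $x+ax^{1+\alpha}\bmod 1$, $\alpha\ne1$, the expansion holds up to relative order $n^{-\omega}$ and no further. It is complete for almost every $a$. In contrast, when the measure is infinite, mixing is arbitrarily slow for generic $a$.

For one fixed point with tail index $\beta<1$, we obtain the mixing exponent $\min\{2\beta,1-\beta,\omega\}$. None of the three entries can be improved in general.
\end{abstract}

\paragraph{AMS Classification codes:} 37A40, 37A25, 37C30, 37E05, 60K05

\section{Introduction}

For a smooth uniformly expanding Markov map, the iterates $L^n$ of the transfer operator can be expanded in resonances to any exponential accuracy. An indifferent fixed point destroys the spectral gap. The main substitute is operator renewal theory, created by Sarig~\cite{S} and Gou\"ezel~\cite{G04} for finite measures and by Melbourne \& Terhesiu~\cite{MT} for infinite measures.

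The standard example is the map of Liverani \emph{et al.}~\cite{LSV},
\begin{equation}\label{eq-LSV}
fx=x(1+2^\alpha x^\alpha)\ \text{ on }(0,\tfrac12),\qquad fx=2x-1\ \text{ on }(\tfrac12,1),
\end{equation}
whose invariant measure is infinite when $\beta=1/\alpha\le1$. For $\beta\in(\frac12,1)$, it is shown in~\cite{MT} that $n^{1-\beta}L^n$ converges at rate $n^{-\min\{1-\beta,\beta-\frac12\}}$. Gou\"ezel~\cite{G11} proved convergence for all $\beta<1$. Terhesiu~\cite{T15,T16} improved the rate and found finitely many further terms for all $\beta<1$.

This leaves three questions. Does the expansion continue to all orders? What is the true rate of mixing? And what happens for non-Markov maps, for which~\cite{MT} gives the leading term only? We answer these questions below.

\paragraph{Renewal sequences}
The works above study $T(z)=(I-\sum R_nz^n)^{-1}$, where the $R_n$ are first return operators. Their main inputs are the tail of the return time and a bound on $\|R_n\|$. We expand the operators $R_n$ themselves, and show that such an expansion passes to $T(z)$ with arbitrarily small loss in the relative error exponent (Theorem~\ref{thm-T}).

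For non-Markov maps, the $R_n$ act on functions of bounded variation, where they have no such expansion. We construct a different, non-positive, renewal equation on a space of piecewise smooth functions. In it, the discontinuities appear as an explicit perturbation.

\paragraph{Maps with indifferent fixed points}
We use a smooth version of the AFN maps of Zweim\"uller~\cite{Z}. Up to a countable set, $X=[0,1]$ is a finite or countable disjoint union of open intervals, the \emph{branches}, on which $f:X\to X$ is $C^\infty$ and strictly monotone. We call $f$ a \emph{smooth AFN map} if the following hold.
\begin{itemize}
\item[(F)] The branches have finitely many distinct images. Let $\Sigma$ be the set of their endpoints, together with $0$ and $1$.
\item[(N)] There is a finite nonempty set of indifferent fixed points $\xi$, each an endpoint of a branch (a two-sided one is counted twice). In the coordinate $x\ge0$ measuring distance from $\xi$, we have $fx=x+x^{1+\alpha_\xi}q_\xi(x,x^{\alpha_\xi})$ near $0$, where $\alpha_\xi>0$, $q_\xi$ is $C^\infty$ and $q_\xi(0,0)>0$.
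\item[(A)] Outside any one-sided neighbourhoods of the points $\xi$, we have $\inf|f'|>1$, and $f^{(j)}/(f')^j$ is bounded for each $j\ge2$.
\item[(M)] Every open interval has an iterate covering $X$ up to a countable set.
\end{itemize}
Put $\beta_\xi=1/\alpha_\xi$, $\beta=\min\beta_\xi$ and $\beta_*=\min\{\beta,1\}$. Let $X'$ be $X$ with the points $\xi$ removed. Let $L$ be the transfer operator for Lebesgue measure. (If $h$ is the invariant density, the operator considered in~\cite{MT} is $h^{-1}Lh$.) An observable is \emph{smooth} if it is $C^\infty$ up to the boundary on each component of $X\setminus\Sigma$.

We say that $c\in\Sigma$ has a \emph{singular orbit} if every $f^nc$, $n\ge0$, lies in a branch, and $f^nc\notin\Sigma$ for $n\ge1$. Define
\[
\omega=\min_c\,\liminf_{n\to\infty}\frac{\log|(f^n)'(c)|}{\log n}\in[0,\infty],
\]
where the minimum is over such $c$. If there are none, as for Markov maps, then $\omega=\infty$.

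\begin{thm}\label{thm-main}
Let $f$ be a smooth AFN map and let $0<\gamma<\omega$. There is an invariant density $h>0$ such that the following hold for every smooth $u$, uniformly on compact subsets of $X'$.
\begin{itemize}
\item[(a)] If $\beta\ne1$, there are linear operators $P_{s,k}$ such that
\begin{equation}\label{eq-main}
L^nu=n^{\beta_*-1}\Big\{h\int u+\sum_{s,k}n^{-s}(\log n)^kP_{s,k}u\Big\}+O(n^{-|1-\beta|-\gamma}).
\end{equation}
The sum is finite, $k\ge0$ is an integer, and $s>0$ lies in the additive monoid generated by $1$, $|1-\beta|$ and the numbers $\beta_\xi$, $\beta_\xi-\beta$.
\item[(b)] If $\beta=1$, there is an expansion with error $O(n^{-\gamma})$ in the scale of Theorem~\ref{thm-T}. Its first term is $h\int u\cdot\int_0^1e^{-bt}\binom{n-t}{n}\,dt$ for some $b\in\R$, and the other terms are polynomially small.
\end{itemize}
In particular, if $\omega=\infty$ then $L^nu$ has a complete asymptotic expansion.
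\end{thm}

As far as we know, this is new already for~\eqref{eq-LSV}, in finite as well as infinite measure. Theorem~\ref{thm-rational} gives the corresponding result for parabolic rational maps.

\paragraph{Second order asymptotics and rates of mixing}

\begin{thm}\label{thm-rate}
Let $f$ be a smooth AFN map whose only indifferent fixed point is $0$, with $\beta<1$ and $\omega>0$. For smooth $u$, uniformly on compact subsets of $(0,1]$,
\begin{equation}\label{eq-rate}
n^{1-\beta}L^nu=h\int u+O(n^{-\gamma})\quad\text{for all }\gamma<\min\{2\beta,1-\beta,\omega\}.
\end{equation}
\begin{itemize}
\item[(a)] If $\beta<\frac12$, there is a smooth $u$ for which the error is not $o(n^{-2\beta})$.
\item[(b)] Suppose that $\beta>\frac13$, $\beta\ne\frac12$ and $\omega>1-\beta$. There are constants $b_1,b_2,M$ such that $\int_x^1h=b_1x^{1-\alpha}+b_2x^{2-\alpha}+M+o(1)$ as $x\to0$, and
\[
\lim_{n\to\infty}n^{1-\beta}\Big\{n^{1-\beta}L^nu-h\int u\Big\}=-\frac{\Gamma(\beta)^2}{\Gamma(2\beta-1)}\,M\,h\int u.
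\]
\end{itemize}
\end{thm}

Thus the second coefficient in (b) is given by the finite part $M$ of the infinite total mass. It is nonzero, for example, for the maps of Thaler~\cite{Th} with density proportional to $x^{-\alpha}+(1+x)^{-\alpha}$.

The restriction involving $\omega$ is also necessary. Consider the Pomeau--Manneville maps~\cite{PM}
\begin{equation}\label{eq-PM}
f_ax=x+ax^{1+\alpha}\bmod1,\qquad a>0.
\end{equation}
Let $\rho_n=\int u\cdot w\circ f_a^n\,dx$, where $u$ is smooth, $w$ is bounded with compact support in $(0,1]$, and $\int u\cdot\int wh\ne0$.

\begin{thm}\label{thm-PM}
Fix $\alpha>0$, $\alpha\ne1$.
\begin{itemize}
\item[(a)] If $\gamma>\omega$, then $\rho_n$ has no expansion of the form
\[
n^{\beta_*-1}\Big\{C_0+\sum_{s,k}C_{s,k}n^{-s}(\log n)^k\Big\}+O(n^{-|1-\beta|-\gamma}),
\]
for any finite set of exponents $s>0$.
\item[(b)] For almost every $a$ we have $\omega=\infty$. Every value in $[0,\infty]$ is taken by $\omega$ on a dense set of parameters.
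\item[(c)] Suppose that $\alpha>1$ and $0<\epsilon_n\to0$. For a residual set of $a$, there is no constant $C_0$ with $n^{1-\beta}\rho_n=C_0+O(\epsilon_n)$.
\end{itemize}
\end{thm}

\begin{rmk}
(i) For~\eqref{eq-PM} with $\alpha\ne1$, a complete expansion therefore exists if and only if $\omega=\infty$. The supremum of the valid exponents in~\eqref{eq-rate} is exactly $\min\{2\beta,1-\beta,\omega\}$ when $\beta\le\frac13$, when $\omega\le1-\beta$, and when $M\neq0$ in Theorem~\ref{thm-rate}(b). We do not determine the parameters at which $M$ vanishes. By Theorem~\ref{thm-PM}(c), the convergence theorem~\cite[Theorem~1.1(a)]{MT} for AFN maps admits no rate in general, even for polynomial branches.

(ii) Complete expansions in infinite measure are known for $\Z^d$-extensions of hyperbolic systems~\cite{P,DNP}, by perturbing a spectral gap. For analytic full-branch maps with an indifferent fixed point, Rugh~\cite{R} described the spectrum of $L$ on a space of analytic functions.

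(iii) The use of Wiener's lemma in operator renewal theory comes from~\cite{G04}. Separating off the jumps of a density is a familiar device for uniformly expanding maps~\cite{B,CD,BCJ}. Expansions of Abel functions are classical; see~\cite{KWW} for a recent application to~\eqref{eq-LSV}. The contrast between typical and generic parameters resembles Schmeling's results on $\beta$-shifts~\cite{Sch}.
\end{rmk}

Section~\ref{sec-frame} states the abstract theorem, and Section~\ref{sec-T} proves it. Section~\ref{sec-local} treats the dynamics near a fixed point, and Section~\ref{sec-renewal} builds the renewal equation. Theorems~\ref{thm-main} and~\ref{thm-rate} are proved in Section~\ref{sec-L}. Section~\ref{sec-ex} contains the proof of Theorem~\ref{thm-PM} and the application to rational maps.

\paragraph{Notation}
We write $a\ll b$ for $a=O(b)$. The symbols $O(n^{p+})$ as $n\to\infty$ and $O(t^{p-})$ as $t\to0$ mean $O(n^{p+\epsilon})$ and $O(t^{p-\epsilon})$ for every $\epsilon>0$. The coefficients of a power series $a(z)$ are denoted $a_n$. The closed unit disk is $\bar\D$, and $g\otimes m$ is the operator $v\mapsto m(v)g$. Uniform estimates are understood up to null sets.

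\section{General framework}\label{sec-frame}

Let $R_n$, $n\ge1$, be bounded operators on a complex Banach space $\cB$. Set $R(z)=\sum R_nz^n$ and $T(z)=(I-R(z))^{-1}$. Fix $\beta,\gamma>0$ and a finitely generated additive monoid $\cE\subset[0,\infty)$ containing $1$, $\beta$ and $|1-\beta|$. Our hypotheses involve no positivity.
\begin{itemize}
\item[(H1)] In operator norm, with a finite sum over $s\in\cE\setminus\{0\}$ and $k\ge0$,
\[
R_n=n^{-1-\beta}\Big\{R_*+\sum_{s,k}n^{-s}(\log n)^kR_{s,k}\Big\}+O(n^{-1-\beta-\gamma+}).
\]
\item[(H2)] (i) The kernel of $I-R(1)$ is spanned by a vector $g\neq0$, and its range is the kernel of a bounded functional $m\ne0$.

(ii) $I-R(z)$ is invertible for $z\in\bar\D\setminus\{1\}$.

(iii) The following constant is nonzero:
\[
\kappa=\begin{cases}\beta^{-1}\Gamma(1-\beta)\,m(R_*g),&\beta<1,\\ m(R_*g),&\beta=1,\\ m(R'(1)g),&\beta>1.\end{cases}
\]
\end{itemize}

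\subsection{Asymptotics of $T_n$}

If $\beta\ne1$, put $\lambda\equiv1$. If $\beta=1$, put
\[
\lambda(z)=\int_0^1e^{-bt}(1-z)^t\,dt=\frac{1-e^{-b}(1-z)}{b-\log(1-z)},
\]
where $b\in\C$ is chosen in Section~\ref{sec-T}. We assume in this case that the $R_n$ preserve a real form of $\cB$, so that $b$ is real. Then $\lambda$ is holomorphic and has no zeros on $\C\setminus[1,\infty)$. A \emph{monomial of order $s$} is a function
\[
(1-z)^s\log^k(1-z)\,\lambda(z)^l,\qquad k\in\Z_{\ge0},\ l\in\Z.
\]
An example is $\varpi(z)=(1-z)^{\beta_*}/\lambda(z)$.

Let $\sigma>0$, and consider power series with coefficients in a Banach space. Write $r\in\cR^\sigma$ if $r_n=O(n^{-1-\sigma+})$ and $\sum n^jr_n=0$ for all integers $0\le j<\sigma$. Given the first condition, the second is equivalent to $r(z)=O((1-z)^{\sigma-})$ as $z\uparrow1$. Write $a\in\cA^\sigma$ if $a$ is the sum of a constant, a finite combination of monomials with orders in $\cE\setminus\{0\}$, and an element of $\cR^\sigma$. Subtracting a Taylor polynomial at $1$ shows that $a\in\cA^\sigma$ whenever $a_n=O(n^{-1-\sigma+})$.

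\begin{thm}\label{thm-T}
Assume (H1) and (H2), and let $\sigma=\gamma+\beta-\beta_*$. Then $\varpi T\in\cA^\sigma$, with value $\kappa^{-1}g\otimes m$ at $z=1$.

Moreover, suppose that $V\in\cA^\sigma$ takes values in the bounded operators from $\cB$ to a Banach space. Up to an error $O(n^{-|1-\beta|-\gamma+})$, the $n$th coefficient of $VT$ equals that of
\[
\varpi^{-1}\big\{\kappa^{-1}V(1)g\otimes m+W\big\},
\]
where $W$ is a finite combination of monomials with orders in $\cE\setminus\{0\}$.
\end{thm}

\subsection{Preliminaries}

We use the following facts from singularity analysis~\cite[Chapter~VI]{FS}.

\begin{prop}\label{prop-FS}
(a) A monomial of order $s$ has coefficients $O(n^{-1-s+})$. If it has no factor $\lambda$, its coefficients have a complete expansion in terms $n^{-1-s-j}(\log n)^i$, with $i,j\in\Z_{\ge0}$.

(b) For every $N$, the series $\sum n^{-1-s}(\log n)^kz^n$ is a finite combination of functions $(1-z)^{s+j}\log^i(1-z)$, plus a series with coefficients $O(n^{-N})$. If $k=0$ and $s\notin\Z$, the term of order $s$ is $\Gamma(-s)(1-z)^s$. If $k=0$ and $s=1$, it can be taken to be $(1-z)\log(1-z)$.\qed
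\end{prop}

In particular, (H1) implies that $R\in\cA^{\beta+\gamma}$.

\section{Expansion of $T(z)$}\label{sec-T}

\begin{lemma}\label{lem-mult}
Let $r\in\cR^\sigma$, let $a$ be a monomial of order $s$, and put $\sigma'=\sigma+\min\{s,0\}$. Then $(ar)_n=O(n^{-1-\sigma'+})$. If $\sigma'>0$, then $ar\in\cR^{\sigma'}$.
\end{lemma}

\begin{proof}
In the sum $\sum_kr_ka_{n-k}$, the terms with $k>n/2$ contribute
\[
O(n^{-1-\sigma+})\sum_{i\le n}|a_i|=O(n^{-1-\sigma'+}).
\]
Let $J=\lceil\sigma\rceil$. The backward differences $\nabla^ja_n$ are the coefficients of $(1-z)^ja$, so they are $O(n^{-1-s-j+})$. For $k\le n/2$, Newton's formula gives
\[
a_{n-k}=\sum_{j<J}(-1)^j\binom kj\nabla^ja_n+O(k^Jn^{-1-s-J+}).
\]
The moment conditions give $\sum_{k\le n/2}\binom kjr_k=O(n^{j-\sigma+})$ for $j<J$. Also $\sum_{k\le n/2}k^J\|r_k\|=O(n^{J-\sigma+})$. Hence the terms with $k\le n/2$ contribute $O(n^{-1-s-\sigma+})$. Finally, $a(z)r(z)=O((1-z)^{\sigma+s-})$ as $z\uparrow1$, which gives the moment conditions for $ar$.
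\end{proof}

A product of two elements of $\cR^\sigma$ lies in $\cR^\sigma$, as one sees by splitting the convolution at $n/2$. So $\cA^\sigma$ is closed under products, and $\cR^\sigma$ is an ideal in it.

\begin{lemma}\label{lem-inv}
Suppose that $a\in\cA^\sigma$ is operator-valued and that $a(z)$ is invertible for all $z\in\bar\D$. Then $a^{-1}\in\cA^\sigma$.
\end{lemma}

\begin{proof}
Write $|a|_1=\sum\|a_n\|$, which is finite. By the operator version of Wiener's lemma~\cite{BP}, $|a^{-1}|_1<\infty$. So there is a polynomial $q$ with $q(1)=a(1)^{-1}$ such that $d=I-qa$ satisfies $|d|_1<1$. Since $d\in\cA^\sigma$ and $d(1)=0$, some power $r=d^J$ lies in $\cR^\sigma$. Now
\[
\|(r^i)_n\|\le i\,|r|_1^{\,i-1}\sup_{k\ge n/i}\|r_k\|.
\]
Summing over $i$ shows that $(I-r)^{-1}$ has coefficients $O(n^{-1-\sigma+})$. Therefore $a^{-1}=(I+d+\dots+d^{J-1})(I-r)^{-1}q\in\cA^\sigma$.
\end{proof}

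\begin{proof}[Proof of Theorem~\ref{thm-T}]
Fix a bounded functional $p$ with $p(g)=1$. We first find a polynomial $g(z)$ with $g(1)=g$ and $p(g(z))\equiv1$ such that
\begin{equation}\label{eq-e}
e(z)=\varpi(z)^{-1}(I-R(z))g(z)\in\cA^\sigma,\qquad m(e(1))=\kappa.
\end{equation}
If $\beta\ne1$, take $g(z)=g$. The term of lowest order in $(I-R(z))g$ is $-\Gamma(-\beta)(1-z)^\beta R_*g$ if $\beta<1$, and $(1-z)R'(1)g$ if $\beta>1$. Hence~\eqref{eq-e} follows from Lemma~\ref{lem-mult}.

If $\beta=1$, the same lemma gives
\[
(I-R(z))g=(1-z)\{-\log(1-z)R_*g+e_0+a(z)\},
\]
with $a\in\cA^\sigma$ and $a(1)=0$. Put $b=m(e_0)/\kappa$. By (H2)(i), there is $g_1\in\ker p$ with $(I-R(1))g_1=e_0-bR_*g$. Taking $g(z)=g-(1-z)g_1$, we obtain
\[
e(z)=(1-e^{-b}(1-z))R_*g+\lambda(z)\tilde a(z),
\]
with $\tilde a\in\cA^\sigma$ and $\tilde a(1)=0$. So~\eqref{eq-e} holds in this case too.

Define
\[
\Theta(z)=I-g\otimes p+\varpi(z)^{-1}g(z)\otimes p,
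\]
\[
A(z)=(I-R(z))\Theta(z)=(I-R(z))(I-g\otimes p)+e(z)\otimes p.
\]
Then $A\in\cA^\sigma$. For $z\ne1$, the operator $\Theta(z)$ is the identity on $\ker p$ and satisfies $p\Theta=\varpi^{-1}p$. So it is invertible, and hence so is $A(z)$.

Also $A(1)=I-R(1)+e(1)\otimes p$ is invertible, by (H2)(i) and because $m(e(1))\ne0$. Applying $m$ shows that $pA(1)^{-1}=\kappa^{-1}m$. By Lemma~\ref{lem-inv},
\begin{equation}\label{eq-T}
\varpi T=(\varpi\Theta)A^{-1}\in\cA^\sigma,
\end{equation}
and the value at $1$ is $\kappa^{-1}g\otimes m$. For the last assertion, apply Lemma~\ref{lem-mult} with $a=\varpi^{-1}$ to the remainder of $V\varpi T\in\cA^\sigma$.
\end{proof}

\section{Iterates near an indifferent fixed point}\label{sec-local}

In this section we fix $\xi$, use the coordinate in (N), and write $\alpha,\beta$ for $\alpha_\xi,\beta_\xi$. Let $\psi$ be the inverse branch fixing $0$, defined on some $[0,x_0]$. Let $\psi_n$ be its $n$th iterate, and let $K\subset(0,x_0]$ be a compact interval.

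\begin{lemma}\label{lem-psi}
In every $C^j(K)$ there are complete expansions
\[
\psi_n\sim n^{-\beta}\Big\{B_0+\sum n^{-s}(\log n)^kB_{0,s,k}\Big\},\quad
\psi_n'\sim n^{-1-\beta}\Big\{B_1+\sum n^{-s}(\log n)^kB_{1,s,k}\Big\}.
\]
Here $B_0$ is a positive constant, $B_1$ is a positive function, $0<s\in\Z_{\ge0}+\beta\Z_{\ge0}$, and $k=0$ when $s<1$.
\end{lemma}

\begin{proof}
In the coordinate $t=x^{-\alpha}/(\alpha q(0,0))$, the map $\psi$ becomes $\Phi(t)\sim t+1+\sum a_st^{-s}$, with $s$ as in the statement. This expansion can be differentiated termwise.

The difference $\Phi(t)^{1-s}-t^{1-s}$ has an expansion in the same powers, beginning with $(1-s)t^{-s}$. The expansion of $\log\Phi(t)-\log t$ begins with $t^{-1}$. Given $N$, we can therefore remove the terms $a_st^{-s}$ one at a time. We obtain a finite sum
\[
Y(t)=t+y_1\log t+\sum_{s\ne1}y_st^{1-s}
\]
such that $\tilde\Phi=Y\circ\Phi\circ Y^{-1}$ satisfies $\tilde\Phi(\tau)=\tau+1+O(\tau^{-N})$ for large $\tau$. The same bound holds for all derivatives of the error.

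By the chain rule, $\tilde\Phi^n(\tau)-n$ converges locally in every $C^j$, at rate $n^{1-N}$, to a function with positive derivative. Finitely many iterates bring $K$ into the region where this applies. Hence, in $C^{j+1}(K)$,
\[
\psi_n(x)=\Xi\big(n+Z(x)+O(n^{1-N})\big),\qquad \Xi=(\alpha q(0,0)Y^{-1})^{-\beta},
\]
where $Z$ is smooth and $Z'<0$. Inverting $Y$ by successive substitution gives a termwise differentiable expansion of $\tau^\beta\Xi(\tau)$ in terms $\tau^{-s}(\log\tau)^k$, with logarithms only when $s\ge1$. Now expand $\Xi$ and $\Xi'$ about $n$ by Taylor's formula, and recall that $N$ is arbitrary.
\end{proof}

\begin{cor}\label{cor-psi}
Let $r\ge1$. The operators $v\mapsto\psi_n'\cdot v\circ\psi_n$ from $W^{r,1}(0,x_0)$ to $W^{r,1}(K)$ have an expansion as in (H1) with $\gamma=(r-1)\beta$. The leading coefficient is $v\mapsto v(0)B_1$, and the pairs $(s,k)$ are as in Lemma~\ref{lem-psi}.
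\end{cor}

\begin{proof}
Lemma~\ref{lem-psi} deals with the Taylor polynomial of $v$ at $0$ of degree $r-1$. The remainder $v_*$ satisfies $|v_*^{(i)}(y)|\le\|v\|y^{r-1-i}$ for $i<r$. Each derivative of $\psi_n'\cdot v_*\circ\psi_n$ of order at most $r$ is a sum of terms $O(n^{-(1+\beta)(1+i)})\,v_*^{(i)}\circ\psi_n$. For $i<r$, these are $O(n^{-1-r\beta})\|v\|$. For $i=r$, a change of variables bounds the $L^1$ norm by $O(n^{-(1+\beta)r})\|v\|$.
\end{proof}

\section{A renewal equation for non-Markov maps}\label{sec-renewal}

Throughout this section, $f$ is a smooth AFN map. The value $\omega=0$ is allowed.

\subsection{Inducing with a smooth cutoff}

Choose $\delta>0$ so small that the intervals $(0,f^3\delta]$, in the coordinates at the various $\xi$, lie in their branches, are disjoint, and avoid $\Sigma$. Let $U$ be the union of the intervals $(0,\delta)$. Choose $0\le\chi\le1$, smooth except at the points $\xi$, equal to $1$ on $U$ and to $0$ outside the intervals $(0,f\delta)$. Define
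\[
L_0v=L(\chi v),\qquad L_1v=L((1-\chi)v),\qquad Q_n=L_1L_0^{n-1}.
\]
With $Q(z)=\sum_{n\ge1}Q_nz^n$, we have
\begin{equation}\label{eq-Q}
I-zL=(I-Q(z))(I-zL_0).
\end{equation}
Explicitly,
\begin{equation}\label{eq-Qn}
L_0^nv=\sum_\xi(\chi\circ\psi)\,\psi_n'\,v\circ\psi_n\quad(n\ge1),\qquad
Q_nv=\sum_\xi\zeta\,\psi_n'\,v\circ\psi_n\quad(n\ge2).
\end{equation}
Here $\zeta=(1-\chi\circ\psi)\,\chi\circ\psi_2$ is smooth, nonnegative, nonzero, and supported in $[f\delta,f^3\delta]$. The operator $Q(1)$ is positive and preserves integrals.

By (A) and Lemma~\ref{lem-psi}, there are constants $\vartheta<1$ and $C_i$ such that every inverse branch $\phi$ occurring in some $Q_n$ satisfies
\begin{equation}\label{eq-dist}
|\phi'|\le\vartheta,\qquad|\phi^{(i)}|\le C_i|\phi'|
\end{equation}
on the support of its weight. By (F), $\sum_\phi\sup|\phi'|<\infty$.

Compositions of these branches satisfy~\eqref{eq-dist} with larger constants $C_i$, independent of the number of factors. This follows by induction on $i$, since the derivatives of $\log|\phi'|$ are bounded by geometric series.

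\subsection{Removing the jumps}

Fix $r\ge3$. Let $\cB$ consist of the functions that are $W^{r,1}$ on each component of $X\setminus\Sigma$, with norm $\|v\|=\sum_{i\le r}\int|v^{(i)}|$. Derivatives of piecewise smooth functions are taken piecewise.

For each $y\in X\setminus\Sigma$, choose a function $H_y$ that vanishes on one side of $y$. On the other side, it is to be smooth and equal to $1$ near $y$, with derivatives bounded independently of $y$. Choosing the side that points away from the nearest $\xi$, we arrange that:
\begin{itemize}
\item if $y\notin U$, then $H_y$ vanishes on $U$;
\item if $y\in U$, then $H_y$ vanishes on $U\setminus[y,\delta)$, in the local coordinate.
\end{itemize}
A piecewise $W^{r,1}$ function $v$ with finitely many pieces can be written uniquely as
\[
v=\Pi v+\sum_{y\notin\Sigma}p_yH_y,\qquad\Pi v\in\cB,
\]
where the $p_y$ are polynomials of degree less than $r$, and finitely many are nonzero. Here $p_y$ records the jumps of $v,\dots,v^{(r-1)}$ at $y$.

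Define operators with domain $\cB$ by $S_0=I$ and, for $n\ge1$,
\[
S_n=(I-\Pi)\sum_{k<n}Q_{n-k}S_k,\qquad R_n=\Pi\sum_{k<n}Q_{n-k}S_k.
\]
Then $R_n:\cB\to\cB$ is bounded and $(I-Q(z))S(z)=I-R(z)$. Setting $V(z)=(I-zL_0)^{-1}S(z)$, we deduce from~\eqref{eq-Q} the identities of power series
\begin{equation}\label{eq-VT}
(I-zL)V(z)=I-R(z),\qquad\sum_{n\ge0}z^nL^nu=V(z)T(z)u\quad(u\in\cB).
\end{equation}

To estimate $S_n$, consider a singular orbit $c_k=f^kc$. Let $1=k_1<k_2<\cdots$ be the times $k$ at which $c_{k-1}\notin U$, and put
\[
n_j=k_{j+1}-k_j,\qquad D_j=|(f^{k_j})'(c)|.
\]
By Lemma~\ref{lem-psi},
\begin{equation}\label{eq-D}
D_{j+1}\ge\vartheta^{-1}D_j,\qquad D_{j+1}\gg n_j^{1+\beta}D_j,\qquad|(f^{k_j+\lfloor n_j/2\rfloor})'(c)|\ll D_j.
\end{equation}

\begin{lemma}\label{lem-D}
Let $\gamma\in[0,\omega]$ be finite. For $k_j\le n\le k_{j+1}+1$,
\[
D_j^{-1}(1+n-k_j)^{-1-\beta}=O(n^{-1-\beta-\gamma+}).
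\]
\end{lemma}

\begin{proof}
We may suppose that $\gamma=0$ or $\gamma<\omega$. The last estimate in~\eqref{eq-D} then gives $D_i\gg n_i^\gamma$ for all $i$.

Fix a small $\epsilon>0$. If $j\ge n^\epsilon$, use $D_j\ge\vartheta^{-j}$. Otherwise, one of $n_1,\dots,n_{j-1},1+n-k_j$ is at least $n^{1-\epsilon}$, because these numbers sum to $n$. If it is $1+n-k_j$, then $D_j\gg n^{(1-\epsilon)\gamma}$. If it is $n_i$, then $D_j\ge D_{i+1}\gg n_i^{1+\beta+\gamma}$. In both cases the left-hand side is $O(n^{-(1-\epsilon)(1+\beta+\gamma)})$.
\end{proof}

\begin{prop}\label{prop-H1}
Let $\gamma\in[0,\omega]$ be finite and let $K\subset X'$ be compact. Then $R_n-Q_n:\cB\to\cB$ and $V_n-L_0^n:\cB\to L^\infty(K)$ have norms $O(n^{-1-\beta-\gamma+})$ for $n\ge2$.
\end{prop}

\begin{proof}
Outside $\Sigma$, the operators $Q_n$ create no jumps. They only transport existing jumps along orbits of $f$. So the jumps of $S_kv$ come from those of $v$ at points $c\in\Sigma$. Each is transported until its orbit leaves the branches or returns to $\Sigma$.

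The sum of $Q_{i_1}\cdots Q_{i_l}$ over all $i_1+\dots+i_l=k$ is $L_1L^{k-1}$. Hence the jump at $c_k$ is obtained from the jump at $c$ by applying the branch of $L_1L^{k-1}$ along the orbit. For a singular orbit, it vanishes unless $k=k_j$ for some $j$. By~\eqref{eq-dist} for compositions, the contribution of this orbit to $S_{k_j}v$ is
\begin{equation}\label{eq-S}
p_jH_{c_{k_j}},\qquad|p_j|\ll D_j^{-1}\,|\mathrm{J}v|.
\end{equation}
Here $|p_j|$ is any norm on the polynomials of degree less than $r$, and $\mathrm{J}v$ is the finite vector of jumps of $v,\dots,v^{(r-1)}$ on $\Sigma$.

By the choice of $H_y$, both $Q_i$ and $L_0^i$ annihilate~\eqref{eq-S} when $i>n_j+1$. For the other $i$, its image under $Q_i$ has at most one jump outside $\Sigma$. By~\eqref{eq-Qn} and Lemma~\ref{lem-psi}, its images under $\Pi Q_i$ and $L_0^i$ are $O(D_j^{-1}(1+i)^{-1-\beta})\|v\|$ in $\cB$ and $L^\infty(K)$ respectively.

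For the same reason, each nonsingular orbit affects only finitely many $R_n$ and $V_n$. Also $\Pi Q_n=Q_n$ on $\cB$ for $n\ge2$. Each $n$ lies in at most three of the intervals $[k_j,k_{j+1}+1]$, so the result follows from Lemma~\ref{lem-D}.
\end{proof}

\subsection{Verification of hypothesis (H2)}

\begin{prop}\label{prop-H2}
Hypothesis (H2) holds with $m(v)=\int v$, where $R_*$ is the leading coefficient of $Q_n$. We can choose $g$ so that $h=V(1)g$ is an invariant density with $\inf h>0$ and $\kappa=1/\Gamma(\beta_*)$.
\end{prop}

\begin{proof}
Let $z\in\bar\D$. By~\eqref{eq-dist}, and since $Q(1)$ preserves integrals,
\[
\|Q(z)v\|\le\vartheta\|v\|+C\sum_{i<r}\int|v^{(i)}|.
\]
The difference $R(z)v-Q(z)v$ depends only on $\mathrm Jv$. So $\|R(z)v\|\le\vartheta\|v\|+|v|_w$, where $|\cdot|_w$ is a seminorm for which the unit ball of $\cB$ is totally bounded. It follows that $I-tR(z)$ is semi-Fredholm for all $t\in[0,1]$. Hence $I-R(z)$ is Fredholm of index $0$.

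Suppose that $R(z)v=v\ne0$. Let $y$ range over the points outside $\Sigma$ on the orbits considered above. By~\eqref{eq-S}, the function $G=S(z)v$ has the form $v+\sum p_yH_y$ with $\sum|p_y|<\infty$. If $G=0$, then comparing jumps gives $p_y(y)=0$ for all $y$. Differentiating termwise and repeating, we get $p_y=0$ for all $y$, and so $v=0$. Thus $G\ne0$.

We have $Q(z)G=G$, so $|G|\le Q(|z|)|G|$. Integrating, we find that $|z|=1$ and $Q(1)|G|=|G|$. Put
\[
F=\sum_{n\ge0}z^nL_0^nG,\qquad F_+=\sum_{n\ge0}L_0^n|G|.
\]
These series converge uniformly on compact subsets of $X'$. They satisfy $zLF=F$, $LF_+=F_+$ and $|F|\le F_+$.

Since $L_1F_+=|G|\le L_1|F|$, we have $|F|=F_+$ on $\{\chi<1\}$. Since $L(F_+-|F|)\le F_+-|F|$, this equality passes to preimages. Almost every orbit enters $\{\chi<1\}$, so $|F|=F_+$ almost everywhere. Thus $|LF|=L|F|$. It follows that $\{F\ne0\}$ is forward invariant, and that $\theta=F/|F|$ satisfies $\theta\circ f=z\theta$ there.

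The function $F$ is continuous off a countable set. So for every $\epsilon>0$ there is an interval on which $|F|$ is bounded below and $\theta$ is within $\epsilon$ of a constant. By (M), $\theta$ is within $\epsilon$ of a constant on $X$. Therefore $\theta$ is constant and $z=1$. This proves (H2)(ii). By (F), finitely many branches of the iterate in (M) suffice for the covering, so $\inf|F|>0$.

We also see that $G=L_1F$ has constant argument, so $\int G\ne0$. Hence $v\mapsto\int S(1)v$ is injective on $\ker(I-R(1))$. On the other hand, $m(I-R(1))=m(I-Q(1))S(1)=0$. Since the index is $0$, (H2)(i) follows. Choose the sign of $g$ so that $h=V(1)g>0$.

By (F) and (M), the one-sided neighbourhood of each $\xi$ is covered by a second branch. So $S(1)g=L_1h$ has a positive limit at $\xi$ from that side. This limit is $g(\xi)$, since every $H_y$ vanishes near $\xi$ on that side. If $\beta\le1$, we conclude that
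\[
m(R_*g)=\sum_{\beta_\xi=\beta}g(\xi)\int\zeta B_1>0.
\]
If $\beta>1$, then~\eqref{eq-VT} gives $m((I-R(z))g)=(1-z)\int V(z)g$. By dominated convergence, $\kappa=\int h>0$. Finally, rescale $g$.
\end{proof}

\section{Asymptotics of $L^n$}\label{sec-L}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $\gamma'\in(\gamma,\omega)$ and $r$ with $(r-1)\beta\ge\gamma'$. By~\eqref{eq-Qn}, Corollary~\ref{cor-psi} and Proposition~\ref{prop-H1}, hypothesis (H1) holds with exponent $\gamma'$. The same results show that $V:\cB\to L^\infty(K)$ lies in $\cA^{\beta+\gamma'}$. Proposition~\ref{prop-H2} gives (H2).

Now apply Theorem~\ref{thm-T} to~\eqref{eq-VT}. For $\beta\ne1$, convert the monomials into powers of $n$ by Proposition~\ref{prop-FS}(a). The leading constant is $1/(\kappa\Gamma(\beta_*))=1$. For $\beta=1$, note that the $n$th coefficient of $(1-z)^{t-1}$ is $\binom{n-t}{n}$.
\end{proof}

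\begin{proof}[Proof of Theorem~\ref{thm-rate}]
Here $\cE$ is generated by $\beta$ and $1-\beta$, so~\eqref{eq-rate} is immediate for $\beta\ge\frac12$.

For $\beta<\frac12$, the only positive element of $\cE$ below $\min\{2\beta,1-\beta\}$ is $\beta$. By Corollary~\ref{cor-psi} and Proposition~\ref{prop-FS}(b), the terms of orders $\beta$ and $2\beta$ in $R$ and $V$ carry no logarithms. By~\eqref{eq-T}, neither does the term of order $\beta$ in $\varpi VT$. After division by $\varpi$, this term is constant and does not contribute to $L^nu$ for $n\ge1$. This proves~\eqref{eq-rate}.

(a) Let $v$ be smooth and supported in $[0,\delta)$, with $v(x)=x$ near $0$. Then $S(z)v=v$ and $R_nv=Q_nv$. Moreover, $Q_nv$ and $1_KL_0^nv$ are $O(n^{-1-2\beta})$, and $\int Q_nv\sim Cn^{-1-2\beta}$ with $C>0$.

The observable $u=v-Q(1)v$ is smooth and has integral zero. We have
\[
T(z)u=v-T(z)(R(1)-R(z))v.
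\]
Since $\varpi T\to\kappa^{-1}g\otimes m$ and $2\beta<1$, it follows that, as $z\uparrow1$,
\[
\sum z^nL^nu=V(1)v-C'(1-z)^\beta h+o((1-z)^\beta),\qquad C'>0.
\]
This is impossible if $L^nu=o(n^{-1-\beta})$.

(b) Now $1-\beta<2\beta$ and $1-\beta\ne\beta$. Let $(1-z)e_1$ be the term of order $1$ in $(I-R(z))g$. It has no logarithm, since $1\notin\beta\Z$. The term of order $1-\beta$ in $A$ is $(1-z)^{1-\beta}e_1\otimes p$, while $V$ and $\varpi\Theta$ have no term of this order. By~\eqref{eq-T}, the term of order $1-2\beta$ in $VTu$ is
\[
-\kappa^{-2}m(e_1)(1-z)^{1-2\beta}\,h\int u.
\]
This gives the stated limit, with $M=m(e_1)$.

It remains to identify $M$. By~\eqref{eq-VT}, it is the constant term in the expansion of $\int V(z)g$ as $z\uparrow1$. Write $h=h_0+h_1$, where $h_0=\sum L_0^ng$. We have
\[
\sum_{k\ge1}\sum_{n\ge0}\int|L_0^nS_kg|\ll1+\sum_c\sum_jD_j^{-1}n_j^{1-\beta}<\infty,
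\]
by~\eqref{eq-D} and $\omega>1-\beta$. So the terms with $k\ge1$ contribute $\int h_1$ to $M$.

Next, $\int L_0^ng=\sum_{i>n}\int Q_ig$ is a combination of $n^{-\beta}$, $n^{-2\beta}$ and a summable sequence. For $s=\beta,2\beta$, the partial sums and the Abel sums of $n^{-s}$ have the same constant term, namely the value of the Riemann zeta function at $s$. Hence
\[
\sum_{n<N}\int L_0^ng=C_1N^{1-\beta}+C_2N^{1-2\beta}+M-\int h_1+o(1).
\]
The left-hand side is
\[
\int h_0\cdot\Big(1-\prod_{i<N}\chi\circ f^i\Big)=\int_x^1h_0+o(1),\qquad x=\psi_N(\delta).
\]
By Lemma~\ref{lem-psi}, and since $\alpha<3$, both $N^{1-\beta}$ and $N^{1-2\beta}$ are combinations of $x^{1-\alpha}$ and $x^{2-\alpha}$ up to $o(1)$. Between consecutive points $\psi_N(\delta)$, all these quantities vary by $o(1)$. This gives the expansion of $\int_x^1h$.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Pomeau--Manneville maps: where the expansion stops}

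The maps~\eqref{eq-PM} satisfy (F), (N) and (A). Every interval grows until it is cut by a discontinuity. Its next image contains an interval $(0,\epsilon)$, which spreads over $(0,1)$. So (M) holds.

Here $\Sigma=\{0,c,1\}$, where $c$ is the fractional part of $a$. In this subsection we assume that $\beta\ne1$ and $\omega<\infty$, so the orbit of $c$ is singular. Fix $r$ with $(r-1)\beta\ge\omega+2$.

Put $z=e^{-t}$, $t>0$. Call a function of $t$ \emph{expandable to order $p$} if it is a finite combination of terms $t^s(\log t)^k$, plus $O(t^{p-})$. Define
\begin{equation}\label{eq-Psi}
\Psi(t)=m((I-R(z))g)=\sum_{k\ge0}\sum_{i\ge1}(e^{-kt}-e^{-(k+i)t})\int Q_iS_kg.
\end{equation}
By~\eqref{eq-S}, $\Psi(t)\ll t^{\beta_*}$. The part $\Psi_0$ with $k=0$ is expandable to order $\beta+\omega+2$. Let $\rho(z)=\sum\rho_nz^n$.

\begin{lemma}\label{lem-rho}
There is a constant $C\ne0$ such that $C(1+\rho)^{-1}-\Psi$ is $O(t^{2\beta_*-})$ and is expandable to order $\beta+\omega+\beta_*$.
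\end{lemma}

\begin{proof}
Let $p_z(v)=\int wV(z)v$, so that $\rho=p_z(Tu)$. Since $m(u)\ne0$ and $p_1(g)\ne0$, the inverse $E(z)=(I-R(z)+u\otimes p_z)^{-1}$ exists for $z$ near $1$, and $E(1)u=g/p_1(g)$.

We have $Tu=(1+\rho)Eu$. Applying $m(I-R(z))=m(R(1)-R(z))$ gives
\[
\frac{m(u)}{1+\rho}=\frac{\Psi}{p_1(g)}+m\big((R(1)-R(z))(E(z)-E(1))u\big).
\]
By Corollary~\ref{cor-psi} and Proposition~\ref{prop-H1}, $R(z)-R(1)$ and $p_z-p_1$ are $O(t^{\beta_*-})$ and are expandable to order $\beta+\omega$. By the Neumann series, the same holds for $E(z)-E(1)$. Multiplying the two expansions proves the lemma.
\end{proof}

A \emph{dilation operator} is a nonzero finite combination of the maps $\Phi(t)\mapsto\Phi(2^it)$. Any finite set of functions $t^s(\log t)^k$ is annihilated by such an operator: compose maps of the form $\Phi(t)\mapsto\Phi(2t)-2^s\Phi(t)$. The next lemma shows that dilation operators detect long excursions of the singular orbit.

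\begin{lemma}\label{lem-low}
Let $\eta\in(0,1)$ and $\eta N>\beta+\omega+1$. Let $\cD$ be a dilation operator that annihilates $1,t,\dots,t^{N-1}$ and the terms of the expansion of $\Psi_0$. Then there is $x>0$ such that
\[
|\cD\Psi(x/n_j)|\gg n_j^{-\beta}D_j^{-1}
\]
for all sufficiently large $j$ with $k_j\le n_j^{1-\eta}$ and $D_j\le n_j^{\omega+1}$.
\end{lemma}

\begin{proof}
First we show that the jump $J$ of $g$ at $c$ is nonzero. It is also the jump of $G=S(1)g$, and $G=Q(1)G$. The jumps of $G$ lie on the orbit of $c$, which never returns to $c$. So the only contribution to $J$ comes from the end of the last branch. Since $G=h$ near $1$, we get $J=-h(1^-)/f'(1)\ne0$.

The function $\phi=\cD(e^{-t})$ is nonzero, bounded, and $O(t^N)$. Choose $x>0$ such that
\[
I=\int_0^1s^{-1-\beta}\phi(xs)\,ds\ne0.
\]
Write $n=n_j$ and $t=x/n$. By~\eqref{eq-Psi},
\[
\cD\Psi(t)=\cD\Psi_0(t)+\sum_l\sum_{i\le n_l+1}\big(\phi(k_lt)-\phi((k_l+i)t)\big)\int Q_iS_{k_l}g.
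\]
The first term is $O(n^{-\beta-\omega-2+})$. The terms with $l<j$ sum to $O(n^{-\eta N})$. By~\eqref{eq-D}, those with $l>j$ sum to $O(D_{j+1}^{-1})=O(n^{-1-\beta}D_j^{-1})$. All three are $o(n^{-\beta}D_j^{-1})$.

Consider $l=j$. Since $n$ is large, $c_{k_j}$ is close to $0$ and $\chi(c_{k_j-1})=0$. So $S_{k_j}g(y)=(J+O(y))/D_j$ for $y>c_{k_j}$. By~\eqref{eq-Qn}, for $i<n$,
\[
\int Q_iS_{k_j}g=D_j^{-1}i^{-1-\beta}\Big(J\int\zeta B_1+o(1)\Big)\quad\text{as }i\to\infty,
\]
uniformly in $j$. The term $\phi(k_jt)$ and the indices $i\le k_j$ contribute $O(n^{-\eta N})$. The rest is a Riemann sum, equal to $-n^{-\beta}D_j^{-1}(IJ\int\zeta B_1+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-PM}(a)]
Suppose that there is an expansion with $\gamma>\omega$. We may assume that $\gamma<\omega+\beta_*$. Then $\rho$ is expandable to order $|1-\beta|+\gamma-1$.

By Lemma~\ref{lem-rho} and the bound $\Psi\ll t^{\beta_*}$, we have $|\rho|\gg t^{-\beta_*}$. So $C_0\ne0$, and $(1+\rho)^{-1}$ is expandable to order $|1-\beta|+\gamma-1+2\beta_*=\beta+\gamma$. By Lemma~\ref{lem-rho}, so is $\Psi$.

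Put $\eta=1/(2\omega+2)$. We can choose $\cD$ as in Lemma~\ref{lem-low} so that it also annihilates the expansion of $\Psi$. Then $\cD\Psi=O(t^{\beta+\gamma-})$.

Let $\epsilon>0$ be small. There are infinitely many $n$ with $(f^n)'(c)\le n^{\omega+\epsilon}$. Choose $j$ with $k_j\le n<k_{j+1}$. By Lemma~\ref{lem-D},
\[
k_j^{1+\beta+\omega-\epsilon}\ll D_j\le n^{\omega+\epsilon}.
\]
So for large $n$ we have $n_j\ge n/2$, $k_j\le n_j^{1-\eta}$ and $D_j\ll n_j^{\omega+\epsilon}$. Lemma~\ref{lem-low} gives $|\cD\Psi(x/n_j)|\gg n_j^{-\beta-\omega-\epsilon}$. This is a contradiction when $\epsilon<\gamma-\omega$.
\end{proof}

\subsection{Pomeau--Manneville maps: dependence on the parameter}

Let $\hat f_a(x)=x+ax^{1+\alpha}$. Write $a=d_0+c_0$ and $\hat f_a(c_{k-1})=d_k+c_k$, with integer \emph{digits} $d_k$ and $c_k\in[0,1)$. Put $\Lambda_k=\prod_{i<k}\hat f_a'(c_i)$. A \emph{$k$-cylinder} is a nonempty set of parameters with given digits $d_0,\dots,d_k$.

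By induction, a $k$-cylinder is an interval $[a_-,a_+)$ on which $c_0,\dots,c_k$ and $\Lambda_{k+1}$ are continuous and increasing, and $c_k(a_-)=0$. Call it \emph{full} if $c_k\to1$ at $a_+$. If $k\geq1$ and $d_k\ne0$, then the neighbouring $k$-cylinder on the left is full and lies in the same $(k-1)$-cylinder.

On each $k$-cylinder,
\begin{equation}\label{eq-par}
\Lambda_k\le\frac{dc_k}{da}=\Lambda_k\Big(1+\sum_{i<k}\frac{c_i^{1+\alpha}}{\Lambda_{i+1}}\Big)\le(1+a^{-1})\Lambda_k,
\end{equation}
because $ac_i^{1+\alpha}/\Lambda_{i+1}\le\Lambda_i^{-1}-\Lambda_{i+1}^{-1}$. Each nonzero digit multiplies $\Lambda_k$ by a factor bounded away from $1$, locally uniformly in $a>0$.

\begin{proof}[Proof of Theorem~\ref{thm-PM}(b,c)]
\emph{Almost every parameter.} Fix $A>1$, and choose $y<1$ with $\hat f_a(y)\ge1$ for all $a\ge1/(2A)$. Let $\mathcal C_j$ be the family of cylinders whose last digit is the $j$th nonzero digit after $d_0$. These cylinders are pairwise disjoint.

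Let $I\in\mathcal C_j$ be a $k$-cylinder. By~\eqref{eq-par}, the set $\{a\in I:c_k<\epsilon\}$ has length at most $\epsilon/\Lambda_k(a_-)$. If $a_-\in[A^{-1},A]$, let $I'$ be the set of $a\ge1/(2A)$ in the left neighbour of $I$ for which $c_k>y$. This neighbour is full, so~\eqref{eq-par} gives $|I'|\gg1/\Lambda_k(a_-)$.

For $a\in I'$, the digit $d_{k+1}$ is the $j$th or $(j+1)$th nonzero digit. Since $a$ and $k$ determine $I$, each parameter lies in at most two of the sets $I'$. Hence $\sum_I1/\Lambda_k(a_-)\ll1$, uniformly in $j$. At most one further member of $\mathcal C_j$ meets $[A^{-1},A]$.

By the Borel--Cantelli lemma, for almost every $a$ and all large $j$, we have $c_k\ge j^{-2}$ at the $j$th nonzero digit. The next nonzero digit then occurs within time $O(j^{2\alpha})$. So $\log\Lambda_n\gg n^{1/(1+2\alpha)}$, and $\omega=\infty$.

\emph{Intermediate values.} By~\eqref{eq-par}, the members of $\mathcal C_j$ shrink as $j\to\infty$. They cover all but countably many parameters. So every open interval contains a full cylinder.

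Appending the digit $0$ to a full cylinder gives a full cylinder. Appending $1$ gives a cylinder on which $c_k$ ranges over an interval $[0,\ell)$, with $\ell$ locally bounded below. Appending a bounded number of further zeros then gives a full cylinder again. Thus every open interval contains a parameter whose digits end in $0^{N_1}10^{N_2}1\cdots$, for any sufficiently large $N_i$.

By Lemma~\ref{lem-psi}, at the start of the $i$th block of zeros, and throughout its first half,
\[
\log\Lambda_k=(1+\beta)\sum_{l<i}\log N_l+O(i).
\]
Taking $N_i=\lceil\exp\theta^i\rceil$ for large $i$, where $\theta>1$, gives $\omega=(1+\beta)/(\theta-1)$. This takes every value in $(0,\infty)$.

\emph{Generic parameters.} Enlarging $\epsilon_n$, we may assume that it is decreasing and slowly varying, and still tends to $0$. Let $a$ decrease to the left endpoint of a $k$-cylinder with $d_k\ne0$. Then $c_k\to0^+$ while $\Lambda_k$ stays bounded, so the excursion starting at time $k$ becomes arbitrarily long. For each $k_0$, such endpoints with $k\ge k_0$ are dense.

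By Baire's theorem, for a residual set of $a$ the orbit of $c$ is singular, and along a sequence of $j$ we have
\[
k_j\le n_j^{1/2},\qquad D_j\le\log n_j,\qquad D_j\epsilon_{n_j}\to0.
\]
In particular $\omega=0$, which completes (b).

Finally, suppose that $\beta<1$ and that $n^{1-\beta}\rho_n=C_0+O(\epsilon_n)$ for such an $a$. As before, $C_0\ne0$. By slow variation,
\[
\rho=C_0\Gamma(\beta)t^{-\beta}\big(1+O(\epsilon_{\lfloor1/t\rfloor})\big).
\]
Lemma~\ref{lem-rho} gives $\Psi=C't^\beta(1+O(\epsilon_{\lfloor1/t\rfloor}))$. Apply Lemma~\ref{lem-low} with an operator $\cD$ that also annihilates $t^\beta$. We obtain $D_j^{-1}\ll\epsilon_{n_j}$, a contradiction.
\end{proof}

\subsection{Parabolic rational maps}

Let $f$ be a rational map of degree at least $2$ whose Julia set $J$ contains a parabolic periodic point and no critical point. Choose coordinates in which $J\subset\C$. We assume that every parabolic periodic point $\xi$ is fixed with multiplier $1$, as is always true for some iterate. Let $p_\xi$ be its number of attracting petals.

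Let $d=\dim_HJ$. By~\cite{ADU93}, the $d$-conformal probability measure $m$ on $J$ is nonatomic and has full support, and $\beta_\xi=d(1+1/p_\xi)-1>0$. Put $\beta=\min\beta_\xi$ and $Lv(y)=\sum_{fx=y}|f'(x)|^{-d}v(x)$.

\begin{thm}\label{thm-rational}
For $u\in C^\infty(\R^2)$, the conclusions of Theorem~\ref{thm-main} hold for every $\gamma>0$, uniformly on compact subsets of $J$ avoiding the points $\xi$. Here $\int u$ means $\int u\,dm$, and the numbers $1/p_\xi$ are added to the generators of the monoid.
\end{thm}

\begin{proof}
Let $\cB$ be the space of $r$-jets on $J$ of functions in $C^{r,1}(\R^2)$, with the Whitney norm. Each such jet has an extension of comparable norm~\cite[Chapter~VI]{St}. The unit ball of $\cB$ is totally bounded for $|v|_w=\max_{|i|\le r}\sup_J|\partial^iv|$.

Take a smooth cutoff $\chi$ with small support, equal to $1$ near the points $\xi$. Define $L_0$, $L_1$ and $Q_n$ as before. There are no jumps, so we set $R_n=Q_n$ and $V=(I-zL_0)^{-1}$.

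Near $\xi$, the set $J\setminus\{\xi\}$ lies in the repelling petals~\cite[\S10]{Mi}. There the proof of Lemma~\ref{lem-psi} applies with complex $t$ and $\alpha=p_\xi$. It gives complete expansions of $\psi_n-\xi$ and $|\psi_n'|^d$ on compact sets, beginning at orders $n^{-1/p_\xi}$ and $n^{-1-\beta_\xi}$. Expanding $v$ at $\xi$ by Taylor's formula, as in Corollary~\ref{cor-psi}, we obtain (H1) and the expansion of $V$. The exponent $\gamma$ tends to infinity with $r$.

The postcritical set meets $J$ in its closure only at the points $\xi$. Every inverse branch $\phi$ in $R(z)^k$ passes at its first step through the support of $1-\chi$. So these branches are univalent on disks of a fixed radius about points of $J$. By normality, their derivatives tend to $0$ uniformly as $k\to\infty$, and hence exponentially.

Thus, on small disks about points of $J$, we can write $R(z)^kv=\sum_\phi w_\phi\cdot v\circ\phi$, where
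\[
|\phi'|\le C\vartheta^k,\qquad\sum_\phi|w_\phi|_\infty\le C^k,\qquad\sum_\phi\|w_\phi\|_{C^{r+1}}<\infty,
\]
and $C$, $\vartheta<1$ are independent of $r$. On a disk of small radius $\epsilon$, the derivatives of order $r+1$ are bounded by
\[
C_r(C\vartheta^{r+1})^k\|v\|+C_{r,k}(|v|_w+\epsilon\|v\|).
\]
Pairs of points further apart than $\epsilon$ contribute at most $C_{r,k,\epsilon}|v|_w$ to the Whitney norm. Choosing $r$ large, then $k$ large, then $\epsilon$ small, we get $\|R(z)^kv\|\le\frac12\|v\|+C'|v|_w$. As before, $I-R(z)$ is Fredholm of index $0$.

Suppose that $R(z)v=v\ne0$, and let $i$ be least such that $D^iv\not\equiv0$ on $J$. Then $|D^iv|\le(C\vartheta^k)^iR(1)^k|D^iv|$ for all $k$. Integrating against $m$ forces $i=0$. So the jet $v$ is determined by the function $v|_J$.

The remainder of the proof of Proposition~\ref{prop-H2} now applies with $G=v|_J$. Indeed, every relatively open subset of $J$ has an iterate covering $J$, and each $\xi$ has a preimage outside the support of $\chi$. This gives (H2), and Theorem~\ref{thm-T} completes the proof.
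\end{proof}

\end{document}
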